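\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ors}{\rightsquigarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rad}{rad}

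\title[Orthogonal and symplectic orbit closures]{Free resolutions of all orthogonal and symplectic determinantal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be an orthogonal or symplectic space with isometry group $H$. We determine all terms of the equivariant minimal free resolution of every $GL(E)\times H$-orbit closure in $\Hom(E,V)$, including those that are not normal. These are orbit closures of symmetric Dynkin quivers of type $A_3$. The bundles that the geometric technique produces for them are not completely reducible. We prove a replacement for Bott's theorem that computes their cohomology, degree by degree, on every $H$-orbit closure in a Grassmannian.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

We work over $\C$. Let $V$ be a vector space of dimension $d$ with a nondegenerate symmetric or skew-symmetric form $b$. Let $H=O(V)$ or $Sp(V)$ be its isometry group, and let $E$ be a second vector space. A map $\phi\in\Hom(E,V)$ and its adjoint form a representation
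\[E\longrightarrow V\longrightarrow E^*\]
of a \emph{symmetric quiver} of type $A_3$, in the sense of \cite{DW}. The orbits of $GL(E)\times H$ on $\Hom(E,V)$ are classified by the rank $r$ of $\phi$ and the rank $\rho$ of the form $\phi^*b$. The pairs that occur are those with
\begin{equation}\label{range}
0\le\rho\le r,\qquad 2r-\rho\le d,\qquad \rho\text{ even if }H=Sp(V),
\end{equation}
and $r\le\dim E$. The orbit closures $Y_{r,\rho}$ are the \emph{orthogonal} and \emph{symplectic determinantal varieties}.

Lascoux \cite{La} found the syzygies of the ordinary determinantal varieties, and J\'ozefiak, Pragacz and Weyman \cite{JPW} did so for symmetric and skew-symmetric matrices. Sutar \cite{Su} extended the calculation to $1$-step orbit closures of source-sink Dynkin quivers, and L\H{o}rincz and Weyman \cite{LW} removed the condition on the orientation. These calculations succeed because the Koszul complex involved consists of completely reducible homogeneous bundles, to which Bott's theorem applies. See \cite{L1} for the difficulties that arise, already for pairs of matrices, when it does not.

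For $Y_{r,\rho}$ one is led to the Schur functors of the bundle $\cR^\perp$ on
\[G_{r,\rho}=\{R\in\Gr(r,V)\mid \operatorname{rank}(b|_R)\le\rho\}.\]
This variety is usually singular, and even on the isotropic Grassmannian $G_{r,0}$ the bundle $\cR^\perp$ is usually not completely reducible. Lovett \cite{Lo1,Lo2} studied the varieties $Y_{r,\rho}$ and resolved special cases. Sam, Snowden and Weyman \cite{SSW} computed the Koszul homology of the equations $\phi^*b=0$. L\H{o}rincz \cite{L2} described the defining equations and the singularities of $Y_{r,\rho}$; for other symmetric quivers see \cite{KLR}. To our knowledge the higher syzygies of $Y_{r,\rho}$ were not known in general.

We determine them for all $E$, $V$, $r$ and $\rho$ (Corollaries \ref{normal} and \ref{nonnormal}). Together with \cite{La,JPW}, this gives the syzygies of all orbit closures in the degree one part of a classical Lie algebra graded by one simple root. We obtain the terms of the resolutions, not the differentials, and we do not resolve the orbit closures of arbitrary Dynkin quivers.

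The main step is Theorem \ref{main}, which gives the character of each group $H^j(G_{r,\rho},S_\lambda\cR^\perp)$ as a sum over noncrossing arc diagrams. Unlike in Bott's theorem, several of these groups can be nonzero. To prove it we let the form $b$ vary. The cohomology of the resulting family carries an action of $\mathfrak{sp}_{2d}$ or $\mathfrak{so}_{2d}$, and translation functors for this Lie algebra decide exactly what cancels in the relevant spectral sequence.

Hidden Lie (super)algebra actions on determinantal resolutions go back to \cite{AW,EH}. Our diagrams, and their relation to translation functors, are adapted from the cup diagrams of \cite{BS} in type $A$ and of \cite{CD,LS} in type $D$. The characters $\tau_C$ below are modelled on the Temperley--Lieb immanants of \cite{RS}.

Section \ref{sec2} collects the results that we quote. The theorems are proved in Section \ref{sec3}, and three cases are worked out in Section \ref{sec4}.

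\section{Preliminaries}\label{sec2}

Fix $(r,\rho)$ satisfying (\ref{range}). Put $\kappa=\rho/2$ in the orthogonal case and $\kappa=\rho/2+1$ in the symplectic case. We call $(r,\rho)$ \emph{exceptional} if $H=O(V)$, $2r-\rho=d$ and $\rho<r$.

\subsection{The geometric technique}
Let $A=\Sym(E\otimes V^*)$. Let $\cR$ and $\cQ$ be the tautological subbundle and quotient bundle on $\Gr=\Gr(r,V)$, so that $\cQ^*\cong\cR^\perp$. For a coherent sheaf $\cF$ on $\Gr$, consider the $A$-module
\[\Gamma(\cF)=H^0(\cF\otimes\Sym(E\otimes\cR^*))=\bigoplus_\alpha S_\alpha E\otimes H^0(\cF\otimes S_\alpha\cR^*),\]
where $\alpha$ runs over partitions. We write $\lambda'$ for the conjugate of a partition $\lambda$.

\begin{theorem}[{\cite[Theorem 5.1.2]{We}}]\label{basic}
If $H^j(\cF\otimes S_\alpha\cR^*)=0$ for all $j>0$ and all partitions $\alpha$, then
\[\Tor_i^A(\Gamma(\cF),\C)=\bigoplus_\lambda S_{\lambda'}E\otimes H^{|\lambda|-i}(\cF\otimes S_\lambda\cQ^*),\]
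and the summand indexed by $\lambda$ has internal degree $|\lambda|$.
\end{theorem}

This is the pushforward of the Koszul complex on $\xi=E\otimes\cQ^*$. That complex resolves the flat $\cO_{\Gr}$-module $\Sym(E\otimes\cR^*)$, so $\cF$ need not be locally free. The same formula, with hyper-Tor and hypercohomology, holds for a bounded complex whose terms satisfy the hypothesis.

We encode weights by finite subsets of $\rho/2+\Z$. For a non-increasing $\lambda\in\Z^{d-r}$, and for sets $T=\{t_1>\dots>t_r\}$ and $P=\{p_1>\dots>p_d\}$, put
\begin{gather*}
B(\lambda)=\{\kappa-1+k-\lambda_k\mid 1\le k\le d-r\},\qquad \nu(T)_i=t_i+i-\kappa,\\
V_P=S_\alpha V\quad\text{with}\quad \alpha_i=p_i+i-\kappa-d+r.
\end{gather*}
Let $B=B(\lambda)$. Bott's theorem \cite[\S4.1]{We} says that $S_\lambda\cQ^*\otimes S_{\nu(T)}\cR$ has no cohomology if $B\cap T\ne\emptyset$. Otherwise its cohomology is
\begin{equation}\label{bott}
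V_{B\cup T},\quad\text{in degree}\quad \inv(B,T)=\#\{(x,t)\in B\times T\mid x<t\}.
\end{equation}

\subsection{A partial desingularization}
Write $J=\Sym^2$ in the orthogonal case and $J=\bigwedge^2$ in the symplectic case. For a space $R$ of dimension $r$, let $L(R)$ be the ring of invariants of $O_\rho$, respectively $Sp_\rho$, in $\Sym(R\otimes\C^\rho)$. It is the quotient of $\Sym J(R)$ that defines the forms on $R$ of rank at most $\rho$. In the orthogonal case we also use the isotypic component $L^-(R)$ of the determinant character of $O_\rho$. For $\rho=0$ we have $L^-=L$. Put
\[T_\emptyset=\{\kappa-1,\dots,\kappa-r\},\qquad I=\{x\in\rho/2+\Z\mid x>0,\ \kappa\le x\le r-\kappa\}.\]
For $F\subset I$, let $T_F$ be obtained from $T_\emptyset$ by replacing $-x$ with $x$ for all $x\in F$, and let
\[\|F\|=\sum_{x\in F}(x-\rho/2).\]
If $H=O(V)$ and $\rho>0$, call $F$ \emph{admissible} for $L$ when its size is even, and for $L^-$ when its size is odd. In the other cases every $F\subset I$ is admissible.

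\begin{theorem}\label{jpw}
\begin{enumerate}
\item The minimal free resolution $N_\bullet(R)$ of $L(R)$, or of $L^-(R)$, has terms
\[N_k(R)=\bigoplus_{F\text{ admissible},\ \|F\|=k}S_{\nu(T_F)}R\otimes\Sym J(R).\]
\item After twisting by $(\det R)^{\rho/2}$, this is a resolution by generalized Verma modules over the Lie algebra $\m=J(R^*)\oplus\gl(R)\oplus J(R)$. Here $\m\cong\mathfrak{sp}_{2r}$ in the orthogonal case and $\m\cong\mathfrak{so}_{2r}$ in the symplectic case.
\end{enumerate}
\end{theorem}

Part (1) is in \cite{JPW} and \cite[\S\S6.3--6.4]{We} for $L$, and in \cite{SSW} for $L^-$. To compare notation: if $F=\{\kappa+a_i\}$, then $\nu(T_F)$ has Frobenius coordinates $(a_i\mid a_i+2\kappa-1)$. Part (2) is the resolution of unitary highest weight modules in \cite{EW,EH}.

Let $G=G_{r,\rho}$. The map $\phi\mapsto\phi^*b$ is smooth on the set of injective maps $\C^r\to V$. Hence $G$ is normal, and the subspaces on which $b$ has rank exactly $\rho$ are dense in it. Also $N_\bullet$ gives a locally free resolution $\cN_\bullet$ of a sheaf on $\Gr$. We denote this sheaf by $\cL=\cO_G$ or by $\cL^-$, according to the case.

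The total space of $\Hom(E,\cR)$ over $G$ is normal, and it maps properly and birationally onto $Y_{r,\rho}$. So $\Gamma(\cL)$ is the normalization of $\C[Y_{r,\rho}]$. The next lemma recovers the known normality statement of \cite{Lo1,L2}. We include the proof because we will use it again.

\begin{lemma}\label{van}
The sheaves $\cL$ and $\cL^-$ satisfy the hypothesis of Theorem \ref{basic}. The map $S_\alpha V^*\to H^0(\cL\otimes S_\alpha\cR^*)$ is onto unless $(r,\rho)$ is exceptional and $\alpha_r=0$. In particular $\Gamma(\cL)=\C[Y_{r,\rho}]$ if $(r,\rho)$ is not exceptional.
\end{lemma}

\begin{proof}
We may assume $0<r<d$. Let $S_{\nu(T)}\cR$ be a summand of $S_{\nu(T_F)}\cR\otimes S_\alpha\cR^*$. Then $\nu(T)_i\le\nu(T_F)_i-\alpha_r$ for all $i$. By (\ref{bott}), the summand has higher cohomology only if $\max T\ge\kappa+d-r$. But $\max T_F\le\max(\kappa-1,r-\kappa)$. So higher cohomology forces $(r,\rho)$ to be exceptional, $r-\kappa\in F$ and $\alpha_r=0$. In that case it lies in degree $d-r=r-\rho\le\|F\|$. The claims now follow from the hypercohomology spectral sequence of $\cN_\bullet\otimes S_\alpha\cR^*$.
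\end{proof}

\subsection{Translation functors and Bernstein functors}\label{lie}
Let
\[\g=J(V^*)\oplus\gl(V)\oplus J(V).\]
This is $\mathfrak{sp}_{2d}$ if $H=O(V)$ and $\mathfrak{so}_{2d}$ if $H=Sp(V)$. Its natural module is $V\oplus V^*$. Fix $R\in\Gr$, with stabilizer $\p\subset\gl(V)$. Let $\cC$ and $\cC'$ be the parabolic categories $\cO$ of the subalgebras $\gl(V)\oplus J(V^*)$ and $\p\oplus J(V^*)$, with weights in $(\rho/2+\Z)^d$. When $\rho$ is odd, we replace $GL(V)$ by the double cover on which $\det^{1/2}$ is defined.

Let $\Delta(P)\in\cC$ and $\Delta(B,T)\in\cC'$, with $B=B(\lambda)$, be the generalized Verma modules induced from
\begin{gather*}
V_P\otimes(\det V)^{\rho/2+d-r}\qquad\text{and}\\
S_\lambda(V/R)^*\otimes(\det V/R)^{\rho/2+d}\otimes S_{\nu(T)}R\otimes(\det R)^{\rho/2}.
\end{gather*}
Their classes, written $[P]$ and $[B]\otimes[T]$, form bases of the Grothendieck groups. The twists are chosen so that the coordinates of the infinitesimal character are the elements of $P$, respectively of $B$ and $T$. Write $|P|$ for the multiset of absolute values of $P$. Both categories split into summands indexed by such multisets.

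Let $x,y\ge0$ lie in $\rho/2+\Z$, with $|x-y|=1$ or $x=y=1/2$. On the summand of a given multiset, the exact functor $\theta_{x,y}$ tensors with $V\oplus V^*$ and projects to the summand in which one copy of $x$ is replaced by $y$. It is zero if $x$ does not occur. By Pieri's rule, $\theta_{x,y}[P]$ is the sum of the classes of the sets obtained as follows: change an element of $P$ of absolute value $x$ by $\pm1$, into a number of absolute value $y$ that is not in $P$. On $[B]\otimes[T]$ it acts by the same rule, as $\theta_{x,y}\otimes1+1\otimes\theta_{x,y}$.

We use the derived Bernstein functors $\Pi_i:\cC'\to\cC$ and their standard properties \cite[Chapters II--V, VII]{KV}. They commute with restriction to $\gl(V)$, and the action of $\g$ on $\Pi_iM$ is obtained by applying $\Pi_i$ to $\g\otimes M\to M$. They preserve infinitesimal characters and commute with tensoring by finite-dimensional modules, so they commute with each $\theta_{x,y}$. Finally, let $W$ be a rational representation of the stabilizer of $R$, with associated sheaf $\mathcal W$ on $\Gr$. With $g=\dim\Gr$, there is an isomorphism
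\begin{equation}\label{bern}
\Pi_{g-j}\bigl(U(\gl(V))\otimes_{U(\p)}W\bigr)\cong H^j(\Gr,\mathcal W\otimes\omega_{\Gr}),
\end{equation}
natural in $W$ and compatible with tensoring by $GL(V)$-modules.

\section{Main results}\label{sec3}

We begin with the combinatorics. Let $P\subset\rho/2+\Z$ have $d$ elements. Its \emph{block} consists of the sets with the same multiset $|P|$. The \emph{vertices} of $P$ are the positive numbers $x$ that occur exactly once in $|P|$. The vertex $x$ has sign $+$ if $x\in P$, and sign $-$ if $-x\in P$. In addition, $0$ is a vertex, always with sign $+$, in the following two cases:
\[H=Sp(V)\text{ and }0\in P;\qquad H=O(V),\ \rho\text{ is even and }0\notin P.\]
The members of a block have the same vertices, and they correspond to all choices of signs at the nonzero vertices.

We join the vertices by noncrossing \emph{arcs} in two stages.
\begin{enumerate}
\item As long as possible, join a free $-$ to a free $+$ on its right such that all vertices between them are already joined. These arcs are the \emph{cups}.
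\item The vertices that are still free now read $+\dots+-\dots-$. Join the free $+$ signs in consecutive pairs, starting from the left. These arcs are the \emph{dotted cups}.
\end{enumerate}
A set $C$ is \emph{full} if at most one of its vertices stays free. We write $C\ors P$ if $P$ is obtained from $C$ by choosing some arcs of $C$ and changing the signs at all their nonzero ends. Each such change lowers the sum of the elements. So, writing $\chi_P$ for the character of $H$ on $V_P$, we can define virtual characters $\tau_C$, for $C$ full, by the finite recursion
\begin{equation}\label{tau}
\tau_C=\chi_C-\sum_{C'\ne C\text{ full},\ C'\ors C}\tau_{C'}.
\end{equation}
Put $m_C(P)=1$ if $C\ors P$, and $m_C(P)=0$ otherwise.

\begin{lemma}\label{span}
For every $P$, full or not, $\chi_P=\sum_{C\text{ full}}m_C(P)\,\tau_C$.
\end{lemma}

\begin{proof}
Fix a block and number its vertices $1,\dots,n$ from the left. For a set $K$ of nonzero vertices, let $w_K$ be the product of the signs at $K$, viewed as a function on the block. Let $u(K)$ be the number of odd-numbered vertices in $K$ minus the number of even-numbered ones. Let $\mathcal S$ be the span of the $w_K$ with $u(K)=0$ if $n$ is even, and with $u(K)\in\{0,1\}$ if $n$ is odd.

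We first show that the $m_C$ with $C$ full form a basis of $\mathcal S$. The function $m_C$ is a product of factors $(1\pm w_K)/2$. Here $K$ is either the pair of ends of an arc that avoids $0$, or a nonzero free vertex. An arc joins vertices whose numbers have opposite parity, and the free vertex has an odd number. Hence $m_C\in\mathcal S$. The $m_C$ are independent, because their matrix of values on full sets is unitriangular.

Now count. If $n$ is even, then $C$ is full exactly when every $-$ lies on a cup. By the ballot theorem and Vandermonde's identity, the number of full sets and $\dim\mathcal S$ both equal $\binom{n}{n/2}$, or both equal $\binom{n-1}{n/2}$ if $0$ is a vertex. If $n$ is odd, both counts reduce to those for $n+1$ by adding a last vertex with sign $+$.

It remains to show that $P\mapsto\chi_P(h)$ lies in $\mathcal S$ for all $h\in H$ with distinct eigenvalues $z_1,\dots,z_d$. Such $h$ are dense in $H$, and (\ref{tau}) then identifies the coefficients. Up to a factor independent of $P$, we have $\chi_P(h)=\det(z_k^{p_l})$. If $\rho$ is odd, choose inverse square roots for inverse eigenvalues.

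Replace the two rows of each pair $z\ne z^{-1}$ by their sum and difference. These are an even and an odd function of $p$. The row of an eigenvalue $1$ is even. The row of an eigenvalue $-1$ is even if $\rho$ is even, and odd if $\rho$ is odd. Let $e$ be the number of even rows minus the number of odd rows.

Let $x_1<\dots<x_m$ be the nonzero vertices. Put $\delta=1$ if $0\in P$ and $\delta=0$ otherwise, so that $m+\delta\equiv d\pmod 2$. Reorder the columns by increasing $|p|$. Up to a constant sign, this multiplies the determinant by $w_{K_0}$, where $K_0=\{x_i\mid i+\delta\text{ even}\}$.

Now split each column into its even and odd parts and expand. In a nonzero term, a pair $\pm x\in P$ contributes one part of each kind, and $0$ contributes an even part. So the set $K_1$ of vertices that contribute an odd part has $(m+\delta-e)/2$ elements. The term is a constant multiple of $w_K$, where $K$ is the symmetric difference of $K_0$ and $K_1$. We have
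\[u(K)=\pm(\#K_1-\#K_0)=\pm\Bigl(\frac{m+\delta-e}2-\Bigl\lfloor\frac{m+\delta}2\Bigr\rfloor\Bigr).\]
If $H=O(V)$ and $\rho$ is even, then $x_i$ has number $i+1-\delta$ and the sign is $-$. Otherwise $x_i$ has number $i+\delta$ and the sign is $+$. This gives the following table.
\[\begin{array}{l|c|c|c}
 & e & u(K) & n\\ \hline
Sp(V) & 0 & 0 & \text{even}\\
O(V),\ \rho\text{ odd},\ d\text{ even} & 0 & 0 & \text{even}\\
O(V),\ \rho\text{ odd},\ d\text{ odd} & 1,-1 & 0,1 & \text{odd}\\
O(V),\ \rho\text{ even},\ d\text{ even} & 0,2 & 0,1 & \text{odd}\\
O(V),\ \rho\text{ even},\ d\text{ odd} & 1 & 0 & \text{even}
\end{array}\]
In every case $w_K\in\mathcal S$.
\end{proof}

Extend $m_C$ linearly to the Grothendieck group of $\cC$. We next show that it is nonnegative on modules. The \emph{parity} of $P$ is the parity of its number of negative elements. A simple module in $\cC$ is labelled by the set $P$ for which it is a quotient of $\Delta(P)$.

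\begin{lemma}\label{parity}
If $0$ is not a vertex of $P$, then all composition factors of $\Delta(P)$ have the parity of $P$.
\end{lemma}

\begin{proof}
By Jantzen's sum formula \cite{Ja}, the maximal submodule of $\Delta(P)$ has a filtration $\Delta^1\supset\Delta^2\supset\cdots$ with $\sum_{i\ge1}[\Delta^i]=\sum_\beta[s_\beta P]$. Here $\beta$ runs over the roots of $J(V^*)$ for which $\langle P,\beta^\vee\rangle$ is a positive integer, and $[\ \cdot\ ]$ is extended to sequences as an alternating function.

The root $-\varepsilon_i-\varepsilon_j$ sends $(p_i,p_j)$ to $(-p_j,-p_i)$. This preserves parity when $p_ip_j\neq0$. That settles the symplectic case, where $0\notin P$ and there are no other roots. It also settles the case of odd $\rho$, where the roots $-2\varepsilon_i$ are not integral.

In the remaining case $\g=\mathfrak{sp}_{2d}$ and $p_j=0$ for some $j$. The roots $-2\varepsilon_i$ and $-\varepsilon_i-\varepsilon_j$ then occur together. They send $(p_i,0)$ to $(-p_i,0)$ and to $(0,-p_i)$, so their terms cancel. The lemma follows by descending induction on the sum of the elements of $P$ within its block.
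\end{proof}

The rule in Section \ref{lie} gives four moves. Each is performed by one functor on a whole block, and each leaves the signs at the other vertices unchanged.
\begin{itemize}
\item \emph{Slide.} Let $x>0$ be a vertex, and let $x'=x\pm1>0$ be a non-vertex. Use $\theta_{x,x'}$ if $x'$ does not occur in $|P|$, and $\theta_{x',x}$ if it occurs twice. The vertex moves to $x'$ and keeps its sign.
\item \emph{Merge.} Let $x>0$ and $x+1$ be vertices. Then $\theta_{x,x+1}$ gives zero if their signs agree, and deletes both vertices otherwise.
\item \emph{Flip.} If $1/2$ is a vertex, then $\theta_{1/2,1/2}$ changes its sign.
\item \emph{Erase.} Let $1$ be a vertex. Use $\theta_{1,0}$ if $0\notin P$, and $\theta_{0,1}$ if $0\in P$. This deletes the vertex $1$, whatever its sign, and changes whether $0$ is a vertex.
\end{itemize}

Let $C$ be full, with at least two vertices. Its \emph{first arc} $(x,y)$, where $x<y$, is the arc with the smallest right end. It is either a cup joining consecutive vertices or a dotted cup joining the first two vertices. A \emph{reduction} of $C$ is a composite functor $\Phi$ of the following form, in which the slides may be done in any order.
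\begin{enumerate}
\item[(i)] For a cup: slide $y$ to $x+1$ and merge.
\item[(ii)] For a dotted cup with $\rho$ odd: slide $x,y$ to $1/2,3/2$, flip and merge.
\item[(iii)] For a dotted cup with $x=0$: slide $y$ to $1$ and erase it.
\item[(iv)] For a dotted cup with $x>0$ and $\rho$ even: slide $x$ to $1$ and erase it, and then do the same with $y$.
\end{enumerate}

\begin{lemma}\label{pos}
Let $C$ be full and let $M\in\cC$. Then $m_C(M)\ge0$. If $\Phi$ is a reduction of $C$ and $\Phi M=0$, then $m_C(M)=0$.
\end{lemma}

\begin{proof}
We may assume that $M$ is simple and belongs to the block of $C$. We use induction on the number of vertices. If there is at most one, then all $\Delta(P)$ in the block are simple, by Lemma \ref{parity} or because the block has only one member. So $m_C(M)$ is $0$ or $1$.

Otherwise let $\Phi$ be a reduction. Then $\Phi[C]=[C']$, where the diagram of $C'$ is that of $C$ with the first arc and its ends deleted. In particular $C'$ is full. In cases (i)--(iii), evaluation on the classes $[P]$ gives $m_C=m_{C'}\circ\Phi$.

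In case (iv), $m_{C'}\circ\Phi$ imposes the same conditions as $m_C$, except that it ignores the signs at $x$ and $y$. Given the other conditions, these two signs agree exactly when $P$ has the parity of $C$. Since $0$ is not a vertex, Lemma \ref{parity} shows that $[M]$ is a combination of classes $[P]$ of a single parity.

Hence in all four cases $m_C(M)$ is either $0$ or $m_{C'}(\Phi M)$. Both claims follow.
\end{proof}

We now relate $\cC$ to the cohomology that we want. For $M\in\cC$, the twist $M\otimes(\det V)^{-\rho/2-d+r}$ is a finitely generated equivariant $\Sym J(V)$-module. We view it as a coherent sheaf on the space $J(V)^*$ of forms, and we write $M(b)$ for its fibre at $b$. The orbit of $b$ is open, so the sheaf is locally free near $b$. Thus $M\mapsto M(b)$ is an exact functor to representations of $H$. It sends $\Delta(P)$ to $V_P$, and Lemma \ref{span} gives
\begin{equation}\label{fibre}
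\ch M(b)=\sum_{C\text{ full}}m_C(M)\,\tau_C.
\end{equation}

Fix a non-increasing $\lambda\in\Z^{d-r}$ and put $B=B(\lambda)$. Until the end of the proof of Theorem \ref{main}, the letters $L$ and $\cL$ may also stand for $L^-$ and $\cL^-$. The subalgebra $\mathfrak q=J(V^*)\oplus\p\oplus J(R)$ of $\g$ is parabolic, with Levi factor $\gl(V/R)\times\m$. Define
\[W_0=S_\lambda(V/R)^*\otimes(\det V/R)^{\rho/2+d}\otimes L(R)\otimes(\det R)^{\rho/2},\]
\[M_\lambda=U(\g)\otimes_{U(\mathfrak q)}W_0,\qquad \mathbf H^j=\Pi_{g-j}M_\lambda .\]
By Theorem \ref{jpw}, the module $M_\lambda$ has a resolution whose $k$th term is the sum of the $\Delta(B,T_F)$ with $F$ admissible and $\|F\|=k$. In particular
\begin{equation}\label{class}
[M_\lambda]=[B]\otimes\Lambda,\qquad \Lambda=\sum_{F\text{ admissible}}(-1)^{\|F\|}[T_F].
\end{equation}

\begin{lemma}\label{geom}
We have $\mathbf H^j(b)\cong H^j(\Gr,\cL\otimes S_\lambda\cQ^*)$. The module $\Pi_{g-j}\Delta(B,T)$ has class $[B\cup T]$ if $B\cap T=\emptyset$ and $j=\inv(B,T)$, and it is zero otherwise.
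\end{lemma}

\begin{proof}
By the Poincar\'e--Birkhoff--Witt theorem,
\[M_\lambda\cong U(\gl(V))\otimes_{U(\p)}W,\qquad W=\Sym J(V)\otimes_{\Sym J(R)}W_0,\]
and the action of $J(V)$ is induced by its action on $W$. We have $\omega_{\Gr}=(\det\cR)^{d-r}\otimes(\det\cQ)^{-r}$. So (\ref{bern}) gives an isomorphism of equivariant $\Sym J(V)$-modules
\[\mathbf H^j\otimes(\det V)^{-\rho/2-d+r}\cong H^j\bigl(\Gr,\ S_\lambda\cQ^*\otimes\Sym J(V)\otimes_{\Sym J(\cR)}L(\cR)\bigr).\]
The right side is the $j$th direct image of an equivariant coherent sheaf on $\Gr\times J(V)^*$. The restriction of this sheaf to $\Gr\times\{b\}$ is $\cL\otimes S_\lambda\cQ^*$. Over the open orbit $GL(V)/H$ the sheaf is induced from that restriction, so its direct images commute with taking the fibre at $b$. This proves the first claim.

The same computation for $\Delta(B,T)$ gives $\Sym J(V)$ tensored with the cohomology in (\ref{bott}). A class in $\cC$ is determined by its $\gl(V)$-character, so the second claim follows.
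\end{proof}

The next lemma accounts for all cancellation.

\begin{lemma}\label{kill}
Suppose that $B\cap T_F=\emptyset$ for some $F$, and let $C$ be a full set in the block of $B\cup T_F$. If some arc of $C$ has its right end in $I$, then $m_C(\mathbf H^j)=0$ for all $j$.
\end{lemma}

\begin{proof}
It suffices to find a reduction $\Phi$ of $C$ with $\Phi([B]\otimes\Lambda)=0$. Indeed, $\Phi M_\lambda$ is then a module of class zero, so it vanishes. Hence $\Phi\mathbf H^j=\Pi_{g-j}\Phi M_\lambda=0$, and Lemma \ref{pos} applies.

Every positive element of $\rho/2+\Z$ below $\min I$ occurs twice in $|T_\emptyset|$, so it is not a vertex. Thus the nonzero ends of the first arc $(x,y)$ of $C$ lie in $I$. If $\rho$ is even, then $0\in T_\emptyset$ unless $H=O(V)$ and $\rho=0$. So $B$ has no element of absolute value less than $\min I$, except possibly $0$ in that one case.

If $z$ and $z+1$ lie in $I$, then
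\begin{equation}\label{wall}
\theta_{z,z+1}\Lambda=\theta_{z+1,z}\Lambda=0.
\end{equation}
To see this, pair $F$ with its symmetric difference with $\{z,z+1\}$. This preserves admissibility and changes the parity of $\|F\|$, and the two classes $[T_F]$ have the same image.

We begin $\Phi$ with slides inside $I$. In case (i) we bring $y$ to $x+1$. In the other cases we bring the nonzero ends of the arc to the smallest elements of $I$. We still call the ends $x$ and $y$. By (\ref{wall}), the result is a combination of classes $[B']\otimes\Lambda$. In each of them $|B'|$ contains no nonzero end of the arc, since these ends are vertices and already occur in $|T_\emptyset|$. In case (i) the merge now kills both $[B']$ and $\Lambda$, and we are done.

Consider the other cases, and suppose first that $0\notin B$. Then $B'$ has no element of absolute value at most $y$, so the remaining moves act on $\Lambda$ alone. Let $K$ be the set of nonzero ends of the arc. We have $K=\{\rho/2,\rho/2+1\}$ if $H=O(V)$ and $\rho>0$, and $K=\{\rho/2+1\}$ otherwise. Pair $F$ with its symmetric difference with $K$. Again this preserves admissibility and changes the parity of $\|F\|$. By (ii)--(iv), the remaining moves send the two classes $[T_F]$ to the same class. So they kill $\Lambda$.

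Finally suppose that $0\in B$. Then $H=O(V)$, $\rho=0$ and $(x,y)=(1,2)$. The remaining functor is $\theta_{1,0}\theta_{1,2}\theta_{0,1}$, and each of its factors kills $\Lambda$. For $\theta_{0,1}$ this holds because $0\notin T_F$. For $\theta_{1,2}$ it is (\ref{wall}). For $\theta_{1,0}$ it follows by pairing $F$ with its symmetric difference with $\{1\}$. On $[B']$, the functors $\theta_{0,1}$ and $\theta_{1,2}$ move the element $0$ to $\pm1$ and then to $\pm2$. No element $\pm1$ is left, so $\theta_{1,0}$ gives zero.
\end{proof}

Here is the main theorem.

\begin{theorem}\label{main}
Let $\lambda\in\Z^{d-r}$ be non-increasing, and let $B=B(\lambda)$. For every $j$,
\begin{equation}\label{formula}
\ch H^j(G_{r,\rho},S_\lambda\cR^\perp)=\sum_{(F,C)}\tau_C ,
\end{equation}
where the sum is over the pairs $(F,C)$ such that
\begin{enumerate}
\item $F\subset I$ is admissible, $B\cap T_F=\emptyset$ and $j=\inv(B,T_F)-\|F\|$;
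\item $C$ is full and $C\ors B\cup T_F$;
\item no arc of $C$ has its right end in $I$.
\end{enumerate}
With $F$ admissible for $L^-$, the same sum is $\ch H^j(\Gr,\cL^-\otimes S_\lambda\cQ^*)$.
\end{theorem}

\begin{proof}
Apply the Bernstein functors to the resolution of $M_\lambda$. This gives a finite spectral sequence in $\cC$ that converges to $\mathbf H^\bullet$. By Lemma \ref{geom}, its first page has one summand for each admissible $F$ with $B\cap T_F=\emptyset$. That summand has class $[B\cup T_F]$ and lies in total degree $\inv(B,T_F)-\|F\|$. If there is no such $F$, both sides of (\ref{formula}) vanish. Otherwise all these classes lie in one block. By (\ref{fibre}) and Lemma \ref{geom}, we must compute $m_C(\mathbf H^j)$ for each full $C$ in this block.

If $C$ violates (3), this number is zero by Lemma \ref{kill}.

Suppose that $C$ satisfies (3). Two sets of the form $B\cup T_F$ have the same signs at all vertices outside $I$, and so at the right end of every arc of $C$. A set $P$ with $C\ors P$ is determined by those signs. Hence $C\ors B\cup T_F$ for at most one $F$. So $m_C$ is $1$ on at most one summand of the first page, and it is $0$ on the others.

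The function $m_C$ is additive, and it is nonnegative by Lemma \ref{pos}. If it vanishes on a module, it therefore vanishes on all subquotients. It follows that $m_C$ vanishes on the image of every differential of the spectral sequence. Thus $m_C(\mathbf H^j)=1$ if there is an $F$ satisfying (1) and (2), and $m_C(\mathbf H^j)=0$ otherwise.
\end{proof}

Let $r\le\dim E$, and write the minimal free resolution of $\C[Y_{r,\rho}]$ as
\[\mathbf F_i=\bigoplus_\lambda S_{\lambda'}E\otimes\Theta_{i,\lambda}\otimes A(-|\lambda|).\]
Here $\lambda$ runs over the partitions with $\lambda_1\le\dim E$, and $\Theta_{i,\lambda}$ is a representation of $H$.

\begin{corollary}\label{normal}
Suppose that $(r,\rho)$ is not exceptional. If $\lambda$ has at most $d-r$ rows, then $\ch\Theta_{i,\lambda}$ is the sum (\ref{formula}) with $j=|\lambda|-i$. Otherwise $\Theta_{i,\lambda}=0$. For exceptional $(r,\rho)$, the same formula gives the minimal free resolution of the normalization of $\C[Y_{r,\rho}]$.
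\end{corollary}

\begin{proof}
Combine Theorem \ref{basic}, Lemma \ref{van} and Theorem \ref{main}.
\end{proof}

The exceptional orbit closures themselves can also be resolved.

\begin{corollary}\label{nonnormal}
Suppose that $(r,\rho)$ is exceptional, and put $s=d-r=r-\rho$.
\begin{enumerate}
\item If $\lambda$ has at most $s$ rows, then $\ch\Theta_{i,\lambda}$ is the sum (\ref{formula}) with $j=|\lambda|-i$ and with $I$ replaced by $I\setminus\{r-\kappa\}$.
\item If $\lambda$ has $s+1$ rows, then
\[\Theta_{i,\lambda}\cong H^{|\lambda|-i-1}(\Gr(r-1,V),\cL^-\otimes S_\lambda\cQ^*)\otimes\det V.\]
This is computed by Theorem \ref{main} for the pair $(r-1,\rho)$.
\item If $\lambda$ has more than $s+1$ rows, then $\Theta_{i,\lambda}=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
We write $\Gr_1$, $G_1$, $\cR_1$, $\cQ_1$, $\cL_1$ and $\cL_1^-$ for the objects attached to $(r-1,\rho)$. This pair is not exceptional. Let $\mathrm{Fl}$ be the variety of flags $R_1\subset R$, with projections $q$ to $\Gr$ and $q_1$ to $\Gr_1$. A subspace $R$ lies in $G$ exactly when $R^\perp$ is isotropic. So $G$ and $\widetilde G=q^{-1}(G)$ are smooth.

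We first prove (2) and (3). Let $R_1$ lie in the open orbit of $G_1$. The fibre of $\widetilde G\to G_1$ over $R_1$ is the pair of isotropic lines in the plane $R_1^\perp/\rad R_1$. An orientation of $V$ identifies this pair with the pair of orientations of $R_1/\rad R_1$. For $\rho>0$, the sheaf $\cL_1\oplus\cL_1^-$ is a smooth pullback of the ring of $SO_\rho$-invariants. It therefore defines a normal double cover of $G_1$, which over the open orbit parametrizes those orientations. A normal finite cover is determined by its restriction to a dense open set. Hence
\[q_{1*}\cO_{\widetilde G}\cong\cL_1\oplus(\cL_1^-\otimes\det V).\]
This also holds for $\rho=0$, when $\widetilde G$ consists of two copies of $G_1$.

Restriction from $\cR$ to $\cR_1$ now gives an $A$-linear map
\[\Gamma(\cL)\longrightarrow\Gamma(\cL_1)\oplus\bigl(\Gamma(\cL_1^-)\otimes\det V\bigr).\]
By the Borel--Weil theorem for $q$, it is bijective on the $S_\alpha E$-component if $\alpha_r=0$. The target has no other components. The ring $\C[Y_{r,\rho}]$ is the image of $A$ in $\Gamma(\cL)$. So Lemma \ref{van}, applied to both pairs, gives an exact sequence
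\[0\to\C[Y_{r,\rho}]\to\Gamma(\cL)\to\Gamma(\cL_1^-)\otimes\det V\to0.\]
By Theorem \ref{basic}, no $\lambda$ with more than $s$ rows occurs in the Tor groups of the middle term. The long exact sequence gives (2) and (3).

We turn to (1). Let $U=\C^r$, and let $X\subset\Hom(U,V)$ be the subscheme defined by the $(\rho+1)$-minors of $\phi^*b$. If $\phi^*b$ has rank $\rho_0\le\rho$, then $(\operatorname{im}\phi)^\perp$ contains an isotropic subspace of dimension $\lfloor(d-\rho_0)/2\rfloor\ge s$. So $\operatorname{im}\phi$ lies in some $R\in G$, and the injective maps are dense in $X$. Therefore $X$ has the expected codimension and is generically reduced. By generic perfection, the pullback of $N_\bullet(U)$ resolves $\C[X]$, and $X$ is Cohen--Macaulay, hence reduced.

Tensor this resolution with $\Sym(E\otimes U^*)$ and take $GL(U)$-invariants. By the first fundamental theorem, we obtain a resolution of $\C[Y_{r,\rho}]$ by $A$-modules. The non-injective maps have codimension $s+1\ge2$ in $\Hom(U,V)$, so this resolution is $\Gamma(\cN_\bullet)$.

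If $r-\kappa\in F$, then $\nu=\nu(T_F)$ has $\nu_1=s+1$. In that case $\Gamma(S_\nu\cR)=\bigoplus_\alpha S_\alpha E\otimes S_{\alpha/\nu}V^*$ involves only $\alpha$ with $\alpha_1>s$, and so do its Tor groups. The other summands of $\cN_\bullet$ are those with $\nu_r=0$. They form a subcomplex $\cN^<_\bullet$. By the proof of Lemma \ref{van}, its terms satisfy the hypothesis of Theorem \ref{basic}. So, for $\lambda$ with at most $s$ rows and $j=|\lambda|-i$,
\[\Theta_{i,\lambda}=\mathbb H^j(\Gr,\cN^<_\bullet\otimes S_\lambda\cQ^*).\]

The resolution $N_\bullet$ is a polynomial functor. On $\mathrm{Fl}$ it therefore gives a map from the resolution of $q_1^*\cL_1$ to $q^*\cN_\bullet^<$, which on each summand is the inclusion $S_\nu\cR_1\to S_\nu\cR$. By the Borel--Weil theorem and Serre duality, this inclusion induces an isomorphism $Rq_*(S_\nu\cR_1\otimes\omega_q)[r-1]\cong S_\nu\cR$. Hence
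\[\Theta_{i,\lambda}=H^{j+r-1}(\mathrm{Fl},\ q_1^*\cL_1\otimes S_\lambda\cQ^*\otimes\omega_q),\]
where $\omega_q=\det\cR_1\otimes(\cR/\cR_1)^{1-r}$.

Now apply Bott's theorem along $q_1$. The derived image of $S_\lambda\cQ^*\otimes\omega_q$ is zero if $\kappa-r\in B$, and then the sum in (1) is empty. Otherwise it is $S_\mu\cQ_1^*\otimes\det V$ with $B(\mu)=B\cup\{\kappa-r\}$, placed in degree $\inv(B,\{\kappa-r\})$. Apply Theorem \ref{main} to $(r-1,\rho)$ and $\mu$. For this pair, $I$ becomes $I\setminus\{r-\kappa\}$, the set $T_F$ becomes $T_F\setminus\{\kappa-r\}$, and each $V_P$ is twisted by $(\det V)^{-1}$. Finally
\[\inv(B,\{\kappa-r\})+\inv(B(\mu),T_F\setminus\{\kappa-r\})=\inv(B,T_F)+r-1,\]
so the degrees match. This proves (1).
\end{proof}

\begin{remark}
Theorem \ref{main} also applies to larger quivers. Take a source-sink quiver, put forms on some of its sinks, and in the $1$-step construction of \cite{Su} require the subspaces at those sinks to lie in varieties $G_{r,\rho}$. The Cauchy and Littlewood--Richardson rules split $\bigwedge^t\xi$ into products whose factor at a sink is a bundle $S_\lambda\cQ^*$. So Theorem \ref{main} and Bott's theorem together give every term of the complex $\mathbf F_\bullet$. We make no claim about when that complex is acyclic.
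\end{remark}

\section{Examples}\label{sec4}

\begin{example}
Let $H=Sp_6$, $\dim E=3$ and $(r,\rho)=(2,0)$. Then $I=\{1\}$, $T_\emptyset=\{0,-1\}$ and $T_I=\{1,0\}$. The set $B$ is a $4$-subset of $\{-2,\dots,4\}$, and it contributes only if $0\notin B$. If $B$ contains $1$ or $-1$, then $1$ is not a vertex. Condition (3) is then empty, and Lemma \ref{span} turns (\ref{formula}) into $\chi_{B\cup T_F}$.

The only other set is $B=\{-2,2,3,4\}$, for $\lambda=(3)$. The vertices are $0,1,3,4$. The only pair $(F,C)$ has $F=\emptyset$, and $C$ has the cup $(1,3)$ and the dotted cup $(0,4)$. Here $\tau_C=\ch\bigwedge^3V-\ch V$ is the character of the primitive part $\bigwedge^3_0V$. We get $\mathbf F_0=A$ and
\begin{align*}
\mathbf F_1&=\textstyle(\bigwedge^2E\otimes A(-2))\oplus(\bigwedge^3E\otimes\bigwedge^3_0V\otimes A(-3)),\\
\mathbf F_2&=\textstyle S_{211}E\otimes\bigwedge^2V\otimes A(-4),\\
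\mathbf F_3&=\textstyle(S_{311}E\otimes V\otimes A(-5))\oplus(S_{222}E\otimes\bigwedge^2V\otimes A(-6)),\\
\mathbf F_4&=(S_{411}E\otimes A(-6))\oplus(S_{322}E\otimes V\otimes A(-7)),\\
\mathbf F_5&=S_{422}E\otimes A(-8).
\end{align*}
The Betti numbers are $1,17,45,51,28,6$.
\end{example}

\begin{example}
Let $H=O_3$, $\dim E=3$ and $(r,\rho)=(2,1)$. This pair is exceptional. The variety $Y_{2,1}$ consists of the $3\times3$ matrices $\phi$ with $\operatorname{rank}\phi^t\phi\le1$, and it has codimension $2$. Part (1) of Corollary \ref{nonnormal} contributes $\lambda=\emptyset$ and $\lambda=(3)$. Part (2) contributes $\lambda=(2,2)$, $(3,2)$ and $(3,3)$. So $\mathbf F_0=A$ and
\begin{align*}
\mathbf F_1&=\textstyle(\bigwedge^3E\otimes\det V\otimes A(-3))\oplus(S_{22}E\otimes A(-4)),\\
\mathbf F_2&=S_{221}E\otimes V\otimes A(-5),\\
\mathbf F_3&=\textstyle S_{222}E\otimes\bigwedge^2V\otimes A(-6).
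\end{align*}
In particular $Y_{2,1}$ is not Cohen--Macaulay.
\end{example}

\begin{example}
Let $H=O_5$ and $(r,\rho)=(1,0)$, so that $G$ is the quadric threefold. Take $\lambda=(5,5,5,1)$. Then $B=\{-5,-4,-3,2\}$, $I=\{1\}$, and the vertices are $0,1,\dots,5$. There are two pairs $(F,C)$.
\[\begin{array}{c|c|c|c|c|c}
F & j & C & \text{cups} & \text{dotted cups} & \tau_C(1)\\ \hline
\emptyset & 3 & \{5,4,3,2,-1\} & (1,2) & (0,3),(4,5) & 14\\
\{1\} & 2 & \{5,4,3,-1,-2\} & (1,4),(2,3) & (0,5) & 84
\end{array}\]
The recursion (\ref{tau}) gives $14=15-1$ for the first set. It gives $91=105-14$ for the auxiliary set $\{5,4,3,1,-2\}$, and then $84=175-91$ for the second set. Thus $S_\lambda\cR^\perp$ has two nonzero cohomology groups: $H^2$ of dimension $84$ and $H^3$ of dimension $14$.
\end{example}

\begin{thebibliography}{SSW}

\bibitem[AW]{AW} K. Akin and J. Weyman, \emph{Minimal free resolutions of determinantal ideals and irreducible representations of the Lie superalgebra $\mathfrak{gl}(m|n)$}, J. Algebra 197 (1997).

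\bibitem[BS]{BS} J. Brundan and C. Stroppel, \emph{Highest weight categories arising from Khovanov's diagram algebra III: category $\cO$}, Represent. Theory 15 (2011).

\bibitem[CD]{CD} A. Cox and M. De Visscher, \emph{Diagrammatic Kazhdan--Lusztig theory for the (walled) Brauer algebra}, J. Algebra 340 (2011).

\bibitem[DW]{DW} H. Derksen and J. Weyman, \emph{Generalized quivers associated to reductive groups}, Colloq. Math. 94 (2002).

\bibitem[EH]{EH} T. Enright and M. Hunziker, \emph{Resolutions and Hilbert series of determinantal varieties and unitary highest weight modules}, J. Algebra 273 (2004).

\bibitem[EW]{EW} T. Enright and J. Willenbring, \emph{Hilbert series, Howe duality and branching for classical groups}, Ann. of Math. 159 (2004).

\bibitem[Ja]{Ja} J. C. Jantzen, \emph{Kontravariante Formen auf induzierten Darstellungen halbeinfacher Lie-Algebren}, Math. Ann. 226 (1977).

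\bibitem[JPW]{JPW} T. J\'ozefiak, P. Pragacz and J. Weyman, \emph{Resolutions of determinantal varieties and tensor complexes associated with symmetric and antisymmetric matrices}, Ast\'erisque 87--88 (1981).

\bibitem[KLR]{KLR} R. Kinser, M. Lanini and J. Rajchgot, \emph{Equivariant geometry of symmetric quiver orbit closures}, arXiv:2410.06929.

\bibitem[KV]{KV} A. Knapp and D. Vogan, \emph{Cohomological induction and unitary representations}, Princeton University Press, 1995.

\bibitem[La]{La} A. Lascoux, \emph{Syzygies des vari\'et\'es d\'eterminantales}, Adv. Math. 30 (1978).

\bibitem[LS]{LS} T. Lejczyk and C. Stroppel, \emph{A graphical description of $(D_n,A_{n-1})$ Kazhdan--Lusztig polynomials}, Glasg. Math. J. 55 (2013).

\bibitem[L1]{L1} A. C. L\H{o}rincz, \emph{Minimal free resolutions of ideals of minors associated to pairs of matrices}, arXiv:2001.08709.

\bibitem[L2]{L2} A. C. L\H{o}rincz, \emph{Singularities of orthogonal and symplectic determinantal varieties}, preprint, 2023.

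\bibitem[LW]{LW} A. C. L\H{o}rincz and J. Weyman, \emph{Free resolutions of orbit closures of Dynkin quivers}, arXiv:1801.00193.

\bibitem[Lo1]{Lo1} S. Lovett, \emph{Orthogonal and symplectic analogues of determinantal ideals}, J. Algebra 291 (2005).

\bibitem[Lo2]{Lo2} S. Lovett, \emph{Resolutions of orthogonal and symplectic analogues of determinantal ideals}, J. Algebra 311 (2007).

\bibitem[RS]{RS} B. Rhoades and M. Skandera, \emph{Temperley--Lieb immanants}, Ann. Comb. 9 (2005).

\bibitem[SSW]{SSW} S. Sam, A. Snowden and J. Weyman, \emph{Homology of Littlewood complexes}, Selecta Math. 19 (2013).

\bibitem[Su]{Su} K. Sutar, \emph{Orbit closures of representations of source-sink Dynkin quivers}, arXiv:1112.0769.

\bibitem[We]{We} J. Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
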